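# Sharp limit theorems for SIR epidemics in populations with many large sub-communities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball, Sirl and Trapman proved a central limit theorem with explicit centring for the final outcome of an SIR epidemic among $m_n+1$ weakly connected communities of size $n$. They assumed that the infectious period has an exponential moment and that $m_n$ is bounded by a certain power of $n$ with exponent less than 2. Assuming only a finite mean, we give a necessary and sufficient condition for their conclusion and compute the bias that appears when it fails. We also determine the fluctuations of the final outcome for every sequence $m_n\to\infty$ and every infectious period with finite mean, about a centring computed from two triangular linear systems of order at most $\lceil(\log m_n)^2\rceil$. The fluctuations are always Gaussian if the variance is finite, and may be stable otherwise. The main tool is an exponentially accurate formula for the mean size of a single-community epidemic, which also gives its asymptotic expansion to all orders.

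*MSC:* Primary 92D30; secondary 60F05, 60J80.
*Keywords:* Stochastic epidemic, final size, susceptibility set, branching process, central limit theorem, stable law.

## 1. Introduction

A normal approximation to the final size of an epidemic is useful only if its mean is known to within a standard deviation. This is a real constraint when the population consists of many large communities. The fraction infected in each community differs systematically from its large-population limit, and these biases add up over communities, whereas the random errors partly cancel.

Ball, Sirl and Trapman (2022), hereafter BST, studied an SIR (susceptible → infective → recovered) epidemic among $m_n+1$ communities of size $n$, in which a large outbreak in one community makes $O(1)$ contacts with the others. They obtained two central limit theorems for $m_n\to\infty$. Their Theorem 2.5(b) requires a moment of order greater than 2 for the infectious period $I$, and its centring is not explicit. Their Theorem 2.6 is centred at the explicit limit. It requires an exponential moment, $m_n=o(n^{2-\delta})$ for some $\delta>0$, and a second polynomial bound on $m_n$. In their concluding section they ask for a usable centring that is valid for larger $m_n$.

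We assume only that $I$ has finite mean. Theorem 2.4 below gives a necessary and sufficient condition for the conclusion of BST's Theorem 2.6. Theorem 2.2 answers their question with no restriction on $m_n$, and describes the fluctuations even when they are not Gaussian. Both rest on Theorem 2.1, which concerns one community. It replaces the error bound $O(n^{-1+\delta})$ for the mean fraction infected, given by BST's Lemma 4.10, with the exact leading correction and a full expansion.

Several of our tools are well established. Central limit theorems for a major outbreak in a single population go back to von Bahr and Martin-Löf (1980), and asymptotics for the final size distribution of the Markov model to Daniels (1967). We use the construction of Sellke (1983) and the embedding method of Scalia-Tomba (1985) and Ball, Mollison and Scalia-Tomba (1997), which BST adapted to this model. The triangular equations below are due to Ball (1986) and, for susceptibility sets, may be found in Ball and Neal (2002) and Ball (2019). Forward and backward branching approximations are combined in BST and in Barbour and Reinert (2013), and Barbour and Utev (2004) compare an epidemic with a branching process through a likelihood ratio. A constant infectious period corresponds to the Erdős–Rényi graph, where the giant component can be studied by counting small components (Pittel, 1990). For that graph, Janson and Luczak (2008) and Ráth (2018) obtain finite-size corrections in the subcritical case. Ráth treats the triangular equations as generating function identities, as we do in Lemma 4.1 and Appendix A.

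Section 2 defines the model and states the results, and Section 3 evaluates them in two examples. The proofs are in Section 4, apart from two expansions that are derived in Appendices A and B. Section 5 contains closing remarks.

### 1.1. Notation

We write $\mathrm{Po}(X)$ for the mixed Poisson law with parameter $X$, and $\mathcal B(X)$ for the Galton–Watson process with one ancestor and that offspring law. Also, $(a)_l=a(a-1)\cdots(a-l+1)$ and $\mathrm E[X;A]=\mathrm E[X1_A]$. The positive constants $C$ and $c$ may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$.

For the infectious period $I$, put $\mu=\mathrm E[I]\in(0,\infty)$ and
$$\phi(\theta)=\mathrm E[e^{-\theta I}],\quad \psi=-\log\phi,\quad \Phi(\theta)=\phi(\theta)-1+\mu\theta,\quad \Delta(y)=\mathrm E[I\min(1,I/y)].$$
As $y\to\infty$, $\Delta(y)$ decreases to 0 and $y\Delta(y)$ increases to $\mathrm E[I^2]\le\infty$. Thus $1/n=O(\Delta(n))$, and $\Delta(n)\asymp1/n$ exactly when $\mathrm E[I^2]<\infty$. Elementary properties of $e^{-y}-1+y$ give
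$$\Phi(\theta)\asymp\theta\Delta(1/\theta),\qquad \Phi(\theta)\le\Phi(k\theta)\le k^2\Phi(\theta)\qquad(\theta>0,\ k\ge1).\tag{1.1}$$

## 2. Model, main results and heuristics

### 2.1. Model and asymptotic regime

There are $m+1$ communities, labelled $0,\dots,m$, each containing $n$ individuals, and $m=m_n\to\infty$. Initially one member of community 0 is infective and everyone else is susceptible. Infectious periods are independent copies of $I$. An infective contacts each member of its own community at rate $\beta_W^{(n)}$ and, in addition, each member of the population at rate $\beta_G^{(n)}$, according to independent Poisson processes. A contacted susceptible becomes infective, and recovery confers permanent immunity. We assume that
$$\lambda_n:=n\beta_W^{(n)}\to\lambda_W\in(0,\infty),\qquad \gamma_n:=n^2m\beta_G^{(n)}\to\lambda_G\in(0,\infty).$$

For $\lambda>1/\mu$, let $R=\lambda\mu$ and $f(w)=\phi(\lambda(1-w))$. Define $\pi,\zeta\in(0,1)$, $r$ and $s$ by
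$$f(\pi)=\pi,\qquad 1-\zeta=e^{-R\zeta},\qquad r=R(1-\zeta),\qquad s=\max_{0<w<1}\frac{w}{f(w)}.$$
Then $r<1$, $f'(\pi)<1$ and $s>1$. The values of $R,\pi,\zeta,s$ at $\lambda=\lambda_W$ are denoted by $R_0,\pi_W,z_\infty,s_0$, and agree with the quantities so named in BST. Throughout, we assume that
$$R_0>1\qquad\text{and}\qquad R_*:=\lambda_G(1-\pi_W)z_\infty\mu>1.$$

### 2.2. Single-community epidemics

In this subsection $\lambda=\lambda_n$, and $R,f,\pi,\zeta,r,s$ are evaluated at that value. Put $\beta=\lambda/n$ and $q_k=\phi(k\beta)$.

Let $\mathcal G_N$ be the random directed graph on $N$ vertices in which, given independent copies $I_v$ of $I$, each edge $v\to w$ is present independently with probability $1-e^{-\beta I_v}$. Let $W$ contain each vertex of $\mathcal G_n$ independently with probability $1-e^{-u/n}$. The number $Z(u)$ of vertices reachable from $W$, including those of $W$, is the size of a within-community epidemic under external pressure $u$. Define
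$$p_l=\mathrm P(Z(u)=l),\qquad g_n(u)=n^{-1}\mathrm E[Z(u)],\qquad h_n(u)=\mathrm P(Z(u)\ge\log n).$$

The *susceptibility set* of a vertex $v$ consists of $v$ and all vertices from which $v$ can be reached. Write $S$ for its size, $\mathrm P_N$ for probability in $\mathcal G_N$, and $b_{N,k}=\mathrm P_N(S=k)$. The known triangular equations, whose derivations are recalled in Section 4.1, are
$$\sum_{l=0}^j p_l\,\frac{(j)_l}{(n)_l}\,q_{n-j}^{-l}=e^{-u(n-j)/n}\qquad(0\le j\le n),\tag{2.1}$$
$$b_{N,k}=\binom{N-1}{k-1}q_k^{N-k}b_{k,k},\qquad\sum_{k=1}^Nb_{N,k}=1\qquad(N\ge1).\tag{2.2}$$
The equations with $j\le K$ and $N\le K$ determine $p_0,\dots,p_K$ and $b_{1,1},\dots,b_{K,K}$, and hence $b_{N,k}$ for all $N$ and all $k\le K$. We set $b_{N,k}=0$ for $k>N$.

A large outbreak leaves behind a subcritical population. So if $v$ escapes infection, then almost always either the outbreak or the susceptibility set of $v$ is small. This suggests the approximations
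$$g_{n,K}(u)=1-\sum_{k=1}^Kb_{n,k}e^{-uk/n}-\sum_{l=0}^Kp_l\Big(1-\frac ln\Big)\Big(1-\sum_{k=1}^Kb_{n-l,k}\Big),\tag{2.3}$$
$$h_{n,K}(u)=1-\sum_{l\le K,\ l<\log n}p_l.$$

To state their expansions, let $B_u$ be the total size of a Galton–Watson process with $\mathrm{Po}(u)$ ancestors and offspring law $\mathrm{Po}(\lambda I)$. Let $B'$ be the total size of $\mathcal B(R)$, so that $\mathrm P(B'=k)=(Rk)^{k-1}e^{-Rk}/k!$. Put
$$h(u)=1-e^{-(1-\pi)u},\qquad D_n=n\,\mathrm E[\Phi(\lambda B'/n);B'<\infty],$$
$$\kappa_1=\frac{\pi}{1-f'(\pi)},\qquad\kappa_2=\frac{2f'(\pi)\kappa_1+f''(\pi)\kappa_1^2}{1-f'(\pi)},\qquad F(u)=\frac{1-\pi}{2\pi}(\kappa_1^2u^2+\kappa_2u)(1-h(u)),$$
$$J(u)=\frac{u\,[1-\zeta+\zeta\kappa_1(1-h(u))]}{1-r}-\zeta F(u)+\frac{\zeta r(R+r-2)}{2(1-r)^3}\,h(u).$$

**Theorem 2.1.** *The following hold for all large $n$, uniformly for $u$ in any bounded interval.*

*(a) For $1\le K\le n$, both $g_{n,K}(u)-g_n(u)$ and $h_{n,K}(u)-h_n(u)$ lie in $[0,Ce^{-cK}]$. Both vanish if $K=n$.*

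*(b) We have $D_n\asymp\Delta(n)$ and*
$$g_n(u)=\zeta h(u)(1-D_n)+\frac{J(u)}n+O(\Delta(n)^2),\tag{2.4}$$
$$h_n(u)=h(u)+\mathrm P(\log n\le B_u<\infty)-\frac{F(u)}n+o(n^{-1}).\tag{2.5}$$
*If $u$ is bounded away from 0, then $\mathrm P(\log n\le B_u<\infty)\asymp n^{-\log s}(\log n)^{-3/2}$.*

*(c) If $\mathrm E[I^{j+1}]<\infty$ for an integer $j\ge1$, then*
$$g_n(u)=\zeta h(u)+\sum_{i=1}^jH_i(u)n^{-i}+o(n^{-j}).$$
*The $H_i$ are continuous functions of $(\lambda,u)$, obtained by expanding (2.3) term by term in powers of $1/n$ and extending the sums to infinity. In particular,*
$$H_1(u)=J(u)-\frac{\zeta(1-\zeta)\lambda^2\mathrm E[I^2]}{2(1-r)^3}\,h(u).$$

### 2.3. Diverging number of communities

Let $Z_T$ be the total number of individuals infected, and let $A_T$, the *severity*, be the sum of their infectious periods. Let $Z_C$ be the number of communities with at least $\log n$ cases, and $\hat Z_C$ the number with at least one. A *global epidemic* is the event $G=\{\hat Z_C\ge\log m\}$. We study
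$$\mathbf V_n=\Big(\frac{Z_C}{m},\ \frac{Z_T}{nm},\ \frac{A_T}{nm}\Big)^{\!\top}.$$

Put $x(t)=1-e^{-\lambda_G(1-\pi_W)t}$ and $z(t)=z_\infty x(t)$. Let $\tau$ be the positive root of $t=\mu z(t)$, and let $\varrho=\mu z'(\tau)=R_*(1-x(\tau))<1$. Define
$$\mathbf b=(1,z_\infty,\mu z_\infty)^\top,\qquad\boldsymbol\nu=x(\tau)\mathbf b,\qquad\mathbf N\sim\mathrm N\Big(\mathbf 0,\frac{x(\tau)(1-x(\tau))}{(1-\varrho)^2}\mathbf b\mathbf b^\top\Big).$$
These are the limiting centring and the limit law in BST. For continuous functions $\tilde h$ and $\tilde g$, put
$$\boldsymbol\nu[\tilde h,\tilde g]=(\tilde h(\gamma_n\tilde\tau),\ \tilde\tau/\mu,\ \tilde\tau)^\top,$$
where $\tilde\tau$ is any root in $[\tau/2,2\tau]$ of $t=\mu\tilde g(\gamma_nt)$. In all cases considered below, such a root exists for large $n$. The centring in BST's Theorem 2.5(b) is $\boldsymbol\nu_n:=\boldsymbol\nu[h_n,g_n]$.

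There are two sources of noise. The first is the number of communities that have large outbreaks. The second is the sum of the roughly $nmz(\tau)$ infectious periods. To describe it, let $\Xi(k)=\sum_{i\le k}(I_i-\mu)$, where the $I_i$ are independent copies of $I$, independent of $\mathbf N$. The natural scale of $\Xi(N)$ is the positive root $d_N$ of $d=N\Delta(d)$ (cf. Klass, 1980). Set
$$\sigma_n=\frac1{\sqrt m}+\frac{d_{nm}}{nm},\qquad\mathbf v=\frac1{1-\varrho}\Big(\frac{\varrho}{\mu z_\infty},\frac\varrho\mu,1\Big)^{\!\top},\qquad\mathbf U_n=\frac{\mathbf N}{\sqrt m}+\frac{\Xi(\lfloor nmz(\tau)\rfloor)}{nm}\,\mathbf v.$$

**Theorem 2.2.** *Let $m_n\to\infty$ at any rate.*

*(a) The sequence $\mathbf U_n/\sigma_n$ is tight and, for every bounded Lipschitz function $\varphi:\mathbb R^3\to\mathbb R$,*
$$\mathrm E\Big[\varphi\Big(\frac{\mathbf V_n-\boldsymbol\nu_n}{\sigma_n}\Big)\,\Big|\,G\Big]-\mathrm E\Big[\varphi\Big(\frac{\mathbf U_n}{\sigma_n}\Big)\Big]\to0.$$

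*(b) Each of the following vectors equals $\boldsymbol\nu_n+o(m^{-1/2})$, and so may replace $\boldsymbol\nu_n$ in (a) and in Corollary 2.3:*

- *(i) $\boldsymbol\nu[h_{n,K},g_{n,K}]$ with $K=\min(n,\lceil(\log m)^2\rceil)$, with no further condition;*
- *(ii) $\boldsymbol\nu[h_n,\ \zeta(1-D_n)h+J/n]$, if $\sqrt m\,\Delta(n)^2\to0$;*
- *(iii) $\boldsymbol\nu[h_n,\ \zeta h+\sum_{i\le j}H_in^{-i}]$, if $\mathrm E[I^{j+1}]<\infty$ and $m=O(n^{2j})$.*

The function $h_n$ in (ii) and (iii) needs only $\lceil\log n\rceil$ of the equations (2.1). If $I$ has finite variance, the condition in (ii) is $m=o(n^4)$.

**Corollary 2.3.** *(a) We have $\sqrt m(\mathbf V_n-\boldsymbol\nu_n)\mid G\xrightarrow{D}\mathbf N$ if and only if*
$$\sqrt m\,\Delta(n\sqrt m)\to0.\tag{2.6}$$
*This holds for every $m_n\to\infty$ if $\mathrm E[I^2]<\infty$. If (2.6) fails, then the convergence fails for every deterministic centring whose third coordinate is $\mu$ times its second.*

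*(b) Suppose that $\mathrm P(I>y)\sim c_0y^{-\alpha}$ with $1<\alpha<2$, and that $(nm)^{1/\alpha}/(n\sqrt m)\to\vartheta\in[0,\infty]$. Let $\Lambda$ be a stable variable, independent of $\mathbf N$, with*
$$\log\mathrm E[e^{-\theta\Lambda}]=\frac{c_0z(\tau)\Gamma(2-\alpha)}{\alpha-1}\,\theta^\alpha\qquad(\theta\ge0).$$
*If $\vartheta<\infty$, then $\sqrt m(\mathbf V_n-\boldsymbol\nu_n)\mid G\xrightarrow D\mathbf N+\vartheta\Lambda\mathbf v$. If $\vartheta=\infty$, then $(nm)^{1-1/\alpha}(\mathbf V_n-\boldsymbol\nu_n)\mid G\xrightarrow D\Lambda\mathbf v$.*

We now centre at the limit $\boldsymbol\nu$. For this purpose we keep BST's conditions (C2) and (C3) on the parametrisation, namely
$$\sqrt m(\gamma_n-\lambda_G)\to0,\qquad\sqrt m(\lambda_n-\lambda_W)\to0.\tag{2.7}$$
They hold trivially if $\beta_W^{(n)}=\lambda_W/n$ and $\beta_G^{(n)}=\lambda_G/(n^2m)$.

**Theorem 2.4.** *Assume (2.7). Then*
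$$\sqrt m\,(\mathbf V_n-\boldsymbol\nu)\mid G\xrightarrow D\mathbf N$$
*if and only if both of the following conditions hold:*

- *(S1) $\sqrt m\;\mathrm E[I\min(1,I/n)]\to0$;*
- *(S2) $m=o\big(n^{2\log s_0}(\log n)^3\big)$.*

*Condition (S1) alone suffices for the convergence of the last two coordinates.*

BST assume instead that $I$ has an exponential moment, that $m=o(n^{2-\delta})$ for some $\delta>0$, and that $m=o(n^\theta)$ for some $\theta<2\log s_0$. These assumptions imply (S1) and (S2).

When $I$ has finite variance, (S1) says that $m=o(n^2)$. For the tails in Corollary 2.3(b) there are two transitions. The bias of $Z_T$ becomes visible at $m\asymp n^{2(\alpha-1)}$, and the fluctuations cease to be Gaussian at $m\asymp n^{2(\alpha-1)/(2-\alpha)}$. The next result describes the boundary case for finite variance.

**Corollary 2.5.** *Assume (2.7), $\mathrm E[I^2]<\infty$ and $\sqrt m/n\to\vartheta<\infty$. Evaluate $H_1$ and $F$ at $\lambda=\lambda_W$ and $u=\lambda_G\tau$, and put*
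$$\mathbf c=\frac{H_1}{1-\varrho}\Big(\frac{\varrho}{z_\infty},1,\mu\Big)^{\!\top}-(F,0,0)^\top.$$
*Given $G$, the last two coordinates of $\sqrt m(\mathbf V_n-\boldsymbol\nu)$ converge in distribution to those of $\mathbf N+\vartheta\mathbf c$. If $\log s_0\ge1$, then the whole vector converges.*

## 3. Numerical examples

BST simulate the model with $\lambda_W=2$, $\lambda_G=6$ and two infectious period distributions. Direct evaluation of our formulae gives the following values, where $H_1$ is taken at $u=\lambda_G\tau$ and $c_2$ is the second coordinate of $\mathbf c$.

| $I$ | $s_0$ | $2\log s_0$ | $\varrho$ | $H_1$ | $c_2$ |
|---|---|---|---|---|---|
| Exponential, mean 1 | $9/8$ | 0.24 | 0.29 | $-1.99$ | $-2.82$ |
| Constant, equal to 1 | $e/2$ | 0.61 | 0.09 | $0.24$ | $0.26$ |

To first order, the centre of the distribution of $Z_T$ is displaced from $nmz(\tau)$ by $c_2m$ individuals. For $m=n=2000$, this is about $-0.17$ standard deviations in the exponential case and $+0.04$ in the constant case. So the bias can have either sign.

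In both examples the sequence $m_n=n$ satisfies (S1) but not (S2). Along this sequence the limiting centring is valid for $Z_T$ and $A_T$, but not for $Z_C$.

## 4. Asymptotic analysis of the model

### 4.1. Single-community epidemics; proof of Theorem 2.1

We first recall why (2.1) and (2.2) hold. Fix a set of $k=n-j$ vertices, and let $Z'$ and $A'$ be the size and severity of the epidemic restricted to its complement. Given that epidemic, the set escapes infection with probability $e^{-uk/n-k\beta A'}$, and in that case $Z(u)=Z'$. Wald's identity gives $\mathrm E[e^{-k\beta A'}q_k^{-Z'}]=1$, so
$$\mathrm E[q_k^{-Z(u)};\text{the set escapes}]=e^{-uk/n}.$$
By symmetry, the set escapes with conditional probability $(j)_l/(n)_l$ given $Z(u)=l$, which proves (2.1).

A given $k$-set containing $v$ is its susceptibility set if and only if all its members reach $v$ within the set and no edge enters it from outside. These two events are independent, which proves (2.2).

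We can explore a susceptibility set one member at a time, adding at step $j$ all new vertices that have an edge to the $j$th member. For this purpose, give each other vertex $w$ a sequence of trials with success probability $1-e^{-\beta I_w}$, and use the $j$th trial at step $j$. The times of first success are independent, and each exceeds $j$ with probability $q_j$.

**Lemma 4.1.** *Fix $x_1\in(1-1/R_0,z_\infty)$. There is $c>0$ such that, for all large $n$, all $u\ge0$ and all $K\ge1$,*
$$p_l\le e^{-cl}\quad(l\le x_1n),\qquad\mathrm P_N(S>K)\le e^{-cK}\quad(N\le(1-x_1)n).$$

*Proof.* Choose $x_2\in(x_1,z_\infty)$, so that $R_2:=-x_2^{-1}\log(1-x_2)<R_0$. Since $\psi'(0+)=\mu$, there is a small $y>0$ with $x_1\le x_2(1-y)$ and $\psi(\lambda_Wy)>R_2y/(1-y)$. For $k=\lfloor yn\rfloor$ and $l\le x_1n$,
$$\frac{(n-k)_l}{(n)_l}=\prod_{i<k}\Big(1-\frac l{n-i}\Big)\ge\Big(1-\frac l{n-k}\Big)^k\ge\exp\Big(-\frac{R_2kl}{n-k}\Big).$$
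Every term in (2.1) is at most 1. Taking $j=n-k$ gives $p_l\le\exp\{-l[\psi(k\beta)-R_2k/(n-k)]\}$, which proves the first bound.

If $S>K$, then at least $K$ vertices have a success in their first $K$ trials. The number of such vertices is binomial with mean at most $NK\beta\mu\le\theta K$, for a fixed $\theta<1$. Chernoff's inequality gives $\mathrm P_N(S>K)\le(\theta e^{1-\theta})^K$. ∎

*Proof of Theorem 2.1(a).* Write $\eta_l=\mathrm P_{n-l}(S>K)$ and fix a vertex $v$. The susceptibility set of $v$ does not depend on $W$, so
$$\mathrm P(v\text{ escapes},\,S\le K)=\sum_{k\le K}b_{n,k}e^{-uk/n}.$$

The event that the infected set is a given set $U$ depends only on $W$ and the edges out of vertices of $U$. On this event no edge leaves $U$. Hence, if $v\notin U$, the susceptibility set of $v$ is its susceptibility set in the graph induced on the complement of $U$. That graph is an independent copy of $\mathcal G_{n-|U|}$. Therefore
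$$\mathrm P(v\text{ escapes},\,S>K)=\sum_{l<n}p_l(1-l/n)\eta_l.$$

Since $1-g_n(u)=\mathrm P(v\text{ escapes})$, we obtain
$$g_{n,K}(u)-g_n(u)=\sum_{K<l<n}p_l(1-l/n)\eta_l.$$
By Lemma 4.1, the terms with $l\le x_1n$ sum to at most $Ce^{-cK}$, and $\eta_l\le e^{-cK}$ in the remaining terms. Similarly, $h_{n,K}-h_n=\sum_{K<l<\log n}p_l\le Ce^{-cK}$. Both sums are empty when $K=n$. ∎

For the rest of this subsection we take $K=\lfloor\sqrt n\rfloor$. The next two lemmas are proved in the appendices. Their coefficients are continuous in $(\lambda,u)$ and do not otherwise depend on $n$.

**Lemma 4.2.** *There are coefficients $p_{l,i}$ such that, for each fixed $j\ge0$,*
$$|p_{l,j}|\le Ce^{-cl}\quad(l\ge0),\qquad\Big|p_l-\sum_{i=0}^jp_{l,i}n^{-i}\Big|\le Ce^{-cl}n^{-j-1}\quad(l\le K).$$
*Moreover, $p_{l,0}=\mathrm P(B_u=l)$ and*
$$\sum_lp_{l,0}=1-h(u),\qquad\sum_llp_{l,0}=u\kappa_1(1-h(u)),\qquad\sum_lp_{l,1}=F(u).$$
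*For $u$ bounded away from 0 and all large $l$, $p_{l,0}\asymp s^{-l}l^{-3/2}$.*

**Lemma 4.3.** *(a) For $l\le K$,*
$$\eta_l=\zeta(1-D_n)+\frac{\zeta r}n\Big[\frac{R+r-2}{2(1-r)^3}-\frac l{1-r}\Big]+O\big((1+l)^6\Delta(n)^2\big).$$
*Also,*
$$\sum_{k\le K}b_{n,k}(1-e^{-uk/n})=\frac{u(1-\zeta)}{n(1-r)}+O(\Delta(n)^2).$$

*(b) If $\mathrm E[I^{j+1}]<\infty$, then for $k,l\le K$,*
$$b_{n-l,k}=\sum_{i=0}^jb_{l,k,i}n^{-i}+\delta_n(l,k)n^{-j}.$$
*Here $|b_{l,k,i}|$ and $|\delta_n(l,k)|$ are at most $C(1+l)^Ce^{-ck}$, and $\delta_n(l,k)\to0$ for fixed $l$ and $k$.*

*Proof of Theorem 2.1(b) and (c).* By (1.1), $D_n\asymp n\Phi(\lambda/n)\asymp\Delta(n)$. Rewrite (2.3) as
$$g_{n,K}(u)=\sum_{k\le K}b_{n,k}(1-e^{-uk/n})+\eta_0-\sum_{l\le K}p_l(1-l/n)\eta_l.$$
Lemma 4.3(a) gives
$$(1-l/n)\eta_l=\eta_0-\frac{l\zeta}{n(1-r)}+O\big((1+l)^7\Delta(n)^2\big).$$
Using Lemma 4.2 to sum over $l$, we find that
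$$g_{n,K}(u)=\frac{u(1-\zeta)}{n(1-r)}+\eta_0\Big(h(u)-\frac{F(u)}n\Big)+\frac{\zeta u\kappa_1(1-h(u))}{n(1-r)}+O(\Delta(n)^2).$$
Substituting for $\eta_0$ and applying part (a) proves (2.4).

Summing the expansion of $p_l$ over $l<\log n$ gives (2.5). Summing $p_{l,0}\asymp s^{-l}l^{-3/2}$ over $l\ge\log n$ gives the last assertion of (b).

For (c), insert Lemmas 4.2 and 4.3(b) and the Taylor expansion of $e^{-uk/n}$ into (2.3). All coefficients, and all remainders multiplied by $n^j$, are dominated by geometrically summable sequences in $k$ and $l$. The expansion therefore follows from dominated convergence and part (a).

Finally, if $\mathrm E[I^2]<\infty$, then $\Phi(\theta)/\theta^2$ increases to $\mathrm E[I^2]/2$ as $\theta\downarrow0$. Since $\mathrm E[B'^2;B'<\infty]=(1-\zeta)/(1-r)^3$, we have
$$nD_n=\frac{(1-\zeta)\lambda^2\mathrm E[I^2]}{2(1-r)^3}+o(1).$$
Together with (2.4), this identifies $H_1$. ∎

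Write $x_n(t)=h_n(\gamma_nt)$ and $z_n(t)=g_n(\gamma_nt)$.

**Lemma 4.4.** *(a) The functions $x_n$ and $z_n$ are Lipschitz with constant $\gamma_n$. They converge locally uniformly to $x$ and $z$, as do their first derivatives.*

*(b) For large $n$, the equation $t=\mu z_n(t)$ has a unique positive root $\tau_n$, and $\tau_n\to\tau$. Moreover, $|\mu z_n(t)-t|\ge c|t-\tau_n|$ on $[\tau/2,2\tau]$.*

*(c) Uniformly for bounded $u$, $\mathrm E\big|Z(u)/n-z_\infty1_{\{Z(u)\ge\log n\}}\big|\to0$.*

*(d) Let $nY$ be the severity of a within-community epidemic with one initial infective. If $y_0<\mu z_\infty$, then $\liminf\mathrm P(Y\ge y_0)\ge1-\pi_W$.*

*Proof.* The set $W$ can be generated by a $\mathrm{Po}(u)$ number of independent uniform choices of a vertex. Hence $g_n$ and $h_n$ have the form $\sum_j\theta_je^{-u}u^j/j!$ with $\theta_j\in[0,1]$. Their first and second derivatives are therefore bounded in modulus by 1 and 2, respectively. Theorem 2.1(b) gives convergence of the functions, and convergence of the first derivatives follows. This proves (a).

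Part (b) follows from (a) and the strict concavity of $g_n(u)=1-\mathrm E[e^{-uS/n}]$. For the inequality, note that the slope of the chord of $\mu z_n(t)-t$ between $t$ and $\tau_n$ is at most its value for $t=\tau/2$, which has a negative limit.

The mean of the random variable inside the modulus in (c) tends to 0 by Theorem 2.1(b). The mean of its negative part is at most $z_\infty-x_1+\mathrm P(\log n\le Z(u)\le x_1n)$. Apply Lemma 4.1 and let $x_1\uparrow z_\infty$.

For (d), let $Z^{1}$ be the size of the epidemic with one initial infective, and take $x_1\in(0,z_\infty)$ with $\mu x_1>y_0$. The Poisson description of $W$ gives
$$\mathrm P(Z(u)>x_1n)\le u\,\mathrm P(Z^1>x_1n)+u^2.$$
By (c), the left side tends to $1-e^{-(1-\pi_W)u}$. Letting $u\downarrow0$ gives $\liminf\mathrm P(Z^1>x_1n)\ge1-\pi_W$. The infectious periods, taken in order of infection, are independent copies of $I$, so the law of large numbers completes the proof. ∎

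### 4.2. Embedding construction of final outcome

Give each community an independent copy of $\mathcal G_n$, and give each individual an independent exponential threshold with rate $\gamma_n/n$. Let $W_i(t)$ be the set of members of community $i$ whose thresholds are at most $t$, together with the initial infective when $i=0$. Let $Z_i(t)$ be the number of individuals reachable from $W_i(t)$, let $A_i(t)$ be the sum of their infectious periods, and put $X_i(t)=1_{\{Z_i(t)\ge\log n\}}$.

An individual exposed to a total severity $nmt$ avoids global contact with probability $e^{-\beta_G^{(n)}nmt}=e^{-\gamma_nt/n}$. By the Sellke construction (cf. BST, Section 4.1), the final outcome may therefore be realised as $(Z_i(T),A_i(T))_{0\le i\le m}$, where
$$T=\min\Big\{t\ge0:\ t=\frac1{nm}\sum_{i=0}^mA_i(t)\Big\}.$$
This representation is exact, because community 0 is included in the sum.

For $i\ge1$, let $L_i$ be the least threshold in community $i$. It is exponential with rate $\gamma_n$, and $\hat Z_C=1+\#\{i\ge1:L_i\le T\}$.

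**Lemma 4.5.** *We have $\liminf\mathrm P(G)>0$, and $\mathrm P(G,\,T<\varepsilon_0)\to0$ for some $\varepsilon_0>0$.*

*Proof.* Let $L_{(1)}<L_{(2)}<\cdots$ be the ordered values of the $L_i$. Then
$$L_{(k)}=\sum_{j=0}^{k-1}\frac{E_j}{\gamma_n(m-j)},$$
where the $E_j$ are independent standard exponential variables. Put $Y_0=A_0(0)/n$, and put $Y_j=A_i(L_i)/n$ when $L_i=L_{(j)}$. The $Y_j$ are independent copies of $Y$ and are independent of the $L_i$.

Since $R_*>1$, Lemma 4.4(d) provides $y_0,p_*,\delta>0$ such that, for large $n$,
$$\mathrm P(Y\ge y_0)\ge p_*,\qquad(1-\delta)\gamma_np_*y_0\ge1+\delta.$$
If $\hat Z_C=k\le\delta m$, then $L_{(k)}>T\ge m^{-1}\sum_{j<k}Y_j$, and so
$$\sum_{j<k}\big[(1-\delta)\gamma_nY_j-E_j\big]<0.$$

The increments of this random walk stochastically dominate $(1+\delta)p_*^{-1}\mathrm{Bin}(1,p_*)-E_j$, a fixed law with mean $\delta>0$. A walk with those increments tends to infinity almost surely, and is never negative with positive probability. Hence
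$$\mathrm P(\log m\le\hat Z_C\le\delta m)\to0,\qquad\liminf\mathrm P(\hat Z_C>\delta m)>0.$$

Choose $\varepsilon_0$ with $1-e^{-\lambda_G\varepsilon_0}<\delta$. The law of large numbers for the $L_i$ then gives $\mathrm P(\hat Z_C>\delta m,\,T<\varepsilon_0)\to0$. ∎

### 4.3. Fluctuations; proofs of Theorem 2.2 and Corollary 2.3

We need two maximal inequalities. The first is
$$\mathrm E\max_{k\le\delta N}|\Xi(k)|\le2(\sqrt\delta+\delta)\,d_N\qquad(\delta>0).\tag{4.1}$$
To prove it, split each $I_i$ according to whether it exceeds $d=d_N$, and centre the two parts. By Doob's inequality, the lower parts contribute at most $2(\delta N\,\mathrm E[I^2;I\le d])^{1/2}\le2\sqrt\delta\,d$. The upper parts contribute at most $2\delta N\,\mathrm E[I;I>d]\le2\delta d$.

It follows from (4.1) that, for arbitrary random indices $k_n$ and $k_n'$,
$$\Xi(k_n)-\Xi(k_n')=o_p(d_{nm})\quad\text{if }\frac{k_n}{nm}\text{ and }\frac{k_n'}{nm}\text{ tend in probability to the same constant.}\tag{4.2}$$
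Note also that $d_N\to\infty$, so $d_N/N=\Delta(d_N)\to0$.

For the second inequality, let $\hat Q$ be the empirical distribution function of $m$ independent observations from a continuous distribution function $Q$. Then
$$\mathrm E\sup_{t_1\le t\le t_2}\big|(\hat Q-Q)(t)-(\hat Q-Q)(t_1)\big|\le C\sqrt{\frac{Q(t_2)-Q(t_1)}m}.\tag{4.3}$$
Indeed, Dvoretzky, Kiefer and Wolfowitz (1956) show that $\mathrm E\sup|\hat Q-Q|\le Cm^{-1/2}$. Apply this bound conditionally on the number of observations in $(t_1,t_2]$, and add the binomial fluctuation of that number.

*Proof of Theorem 2.2(a).* The symbols $o_p$ and $O_p$ refer to $\mathrm P(\cdot\mid G)$. By Lemma 4.5, unconditional estimates of this kind remain valid given $G$. Tightness of $\mathbf U_n/\sigma_n$ follows from (4.1).

*Step 1: separating the early epidemic.* Put $t_0=m^{-3/4}$ and $\mathcal J=\{0\}\cup\{i\ge1:L_i\le t_0\}$. Let $\mathcal F$ be generated by $\mathcal J$ and all variables attached to the communities in $\mathcal J$. Then $\min(T,t_0)$ is $\mathcal F$-measurable, and hence so is
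$$G'=\big\{1+\#\{i\ge1:L_i\le\min(T,t_0)\}\ge\log m\big\}.$$
We have $G'\subset G$ and $G\setminus G'\subset\{|\mathcal J|<\log m\}$. Since $|\mathcal J|-1$ is binomial with mean of order $m^{1/4}$, it follows that $\mathrm P(G\setminus G')\to0$.

Subtract $t_0$ from all thresholds in the communities outside $\mathcal J$. Replace each community in $\mathcal J\setminus\{0\}$ by a fresh independent one, and discard community 0. By lack of memory, this produces $m$ independent communities with the original law, which are independent of $\mathcal F$. Let $\bar X(t)$, $\bar Z(t)$ and $\bar A(t)$ be the averages of $X_i(t)$, $Z_i(t)/n$ and $A_i(t)/n$ over these new communities.

The discarded and fresh communities contain $O(nm^{1/4})$ individuals in expectation, and their total infectious period has expectation of the same order. By Lemma 4.5, $T':=T-t_0$ exceeds $\varepsilon_0/2$ with conditional probability tending to 1. Consequently,
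$$\mathbf V_n=(\bar X(T'),\bar Z(T'),\bar A(T'))^\top+o_p(m^{-1/2}),\qquad T'=\bar A(T')+o_p(m^{-1/2}).\tag{4.4}$$

*Step 2: the bounded coordinates.* The process $\bar X$ is an empirical distribution function with mean $x_n$. For each label $v\le n$, the values of $t$ at which individual $v$ is first infected in the different communities are independent, with distribution function $z_n$. Thus $\bar Z$ is an average of $n$ empirical distribution functions, each with mean $z_n$.

By the triangle inequality, (4.3) applies to both $\bar X-x_n$ and $\bar Z-z_n$. Each is therefore uniformly $O_p(m^{-1/2})$. By Lemma 4.4(a), the expected oscillation of each over $[\tau-\delta,\tau+\delta]$ is at most $C\sqrt{\delta/m}$.

Put $\xi=\bar X(\tau)-x_n(\tau)$. Lemma 4.4(c) and a variance calculation give
$$\bar Z(\tau)-z_n(\tau)=z_\infty\xi+o_p(m^{-1/2}).$$

*Step 3: the infectious periods.* Suppose that the individuals of the new communities are listed one at a time. Suppose also that each choice depends only on the thresholds and on the periods and outgoing edges of those already listed. Then the periods on the list are independent copies of $I$. We extend such a list with further independent copies when necessary.

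Put $M(t)=\bar A(t)-\mu\bar Z(t)$. List individuals as they become infected while $t$ increases, exploring each local outbreak breadth first. This shows that
$$nmM(t)=\Xi_1(nm\bar Z(t))\qquad(t\ge0),$$
where $\Xi_1$ is a copy of $\Xi$. By (4.1), $\sup_t|M(t)|=O_p(\sigma_n)=o_p(1)$.

Now (4.4) and Step 2 show that $T'$ is bounded in probability and that $T'=\mu z(T')+o_p(1)$. As $T'$ is bounded away from 0, it tends to $\tau$ in probability. Hence $\bar Z(T')$ and $\bar Z(\tau)$ both tend to $z(\tau)$, and (4.2) gives $M(T')=M(\tau)+o_p(\sigma_n)$.

*Step 4: linearisation.* Steps 2 and 3 give
$$\begin{aligned}\bar X(T')&=x_n(T')+\xi+o_p(\sigma_n),\\ \bar Z(T')&=z_n(T')+z_\infty\xi+o_p(\sigma_n),\\ \bar A(T')&=\mu\bar Z(T')+M(\tau)+o_p(\sigma_n).\end{aligned}$$
Use (4.4), the equation $\tau_n=\mu z_n(\tau_n)$, the mean value theorem and Lemma 4.4(a). They yield
$$(1-\varrho+o_p(1))(T'-\tau_n)=\mu z_\infty\xi+M(\tau)+o_p(\sigma_n).$$
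The right side is $O_p(\sigma_n)$. Substituting back, with $x'(\tau)=\varrho/(\mu z_\infty)$, we obtain
$$\mathbf V_n-\boldsymbol\nu_n=\frac{\xi}{1-\varrho}\,\mathbf b+M(\tau)\,\mathbf v+o_p(\sigma_n).\tag{4.5}$$

*Step 5: independence.* List the individuals infected at pressure $\tau$ in a different order. First, in each community in turn, list infected individuals until $\lceil\log n\rceil$ have been listed or none remain. This stage ends at a stopping time $k_0\le m\lceil\log n\rceil=o(nm)$, and it determines $\xi$. Then list the remaining infected individuals, followed by everyone else.

Let $\Xi_2$ be the centred random walk of the periods on this list, and realise $\Xi$ as $\Xi(k)=\Xi_2(k_0+k)-\Xi_2(k_0)$. Then $\Xi$ is independent of $\xi$. By (4.2),
$$nmM(\tau)=\Xi_2(k_0)+\Xi(nm\bar Z(\tau)-k_0)=\Xi(\lfloor nmz(\tau)\rfloor)+o_p(d_{nm}).$$

The pair $(\xi,\Xi)$ is independent of $G'$, and $\mathrm P(G\setminus G')\to0$. Also, $\sqrt m\,\xi$ converges in distribution to $\mathrm N(0,x(\tau)(1-x(\tau)))$ by the central limit theorem for the binomial law. Since $m^{-1/2}\le\sigma_n$, the assertion follows from (4.5). ∎

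*Proof of Theorem 2.2(b).* In each case, Theorem 2.1 shows that the approximating functions are within $o(m^{-1/2})$ of $h_n$ and $g_n$, uniformly on bounded intervals. In case (i), the error is either zero or at most $Ce^{-c(\log m)^2}$.

For large $n$, a root $\tilde\tau$ exists by the intermediate value theorem. Lemma 4.4(b) gives $\tilde\tau-\tau_n=o(m^{-1/2})$, and the Lipschitz property of $x_n$ deals with the first coordinate. ∎

*Proof of Corollary 2.3.* Put $d=d_{nm}$ and $\vartheta_n=d/(n\sqrt m)$. Then
$$\sqrt m\,\Delta(n\sqrt m)=\vartheta_n\,\frac{\Delta(n\sqrt m)}{\Delta(d)}.$$
By the monotonicity of $\Delta(y)$ and $y\Delta(y)$, this quantity lies between $\vartheta_n$ and $\vartheta_n^2$. So (2.6) is equivalent to $\vartheta_n\to0$. In that case $\sqrt m\,\sigma_n\to1$ and $\sqrt m\,\mathbf U_n\xrightarrow D\mathbf N$, which proves sufficiency. If $\mathrm E[I^2]<\infty$, then the left side of (2.6) is at most $\mathrm E[I^2]/n$.

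Conversely, suppose that the convergence holds for a centring of the stated form, but that $\vartheta_n\ge c$ along a subsequence. Then $\mathrm E[I^2]=\infty$. The vector $\mathbf w=(0,-\mu,1)^\top$ is orthogonal to that centring, to $\boldsymbol\nu_n$ and to $\mathbf b$, while $\mathbf w^\top\mathbf v=1$. Thus $\sqrt m\,\mathbf w^\top\mathbf V_n\to0$ in probability given $G$. With $k=\lfloor nmz(\tau)\rfloor$, Theorem 2.2(a) then forces $\Xi(k)/d\to0$ in probability along the subsequence.

On the other hand, as $\theta\downarrow0$,
$$\log\mathrm E[e^{-\theta\Xi(k)}]=k(\mu\theta-\psi(\theta))=k(\Phi(\theta)+O(\theta^2))\sim k\Phi(\theta),$$
because $\mathrm E[I^2]=\infty$. By (1.1), this is of order $nm\Delta(d)/d=1$ for both $\theta=1/d$ and $\theta=2/d$. So $e^{-\Xi(k)/d}$ is bounded in $L^2$ and has mean bounded away from 1. It cannot tend to 1 in probability, which is a contradiction.

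In (b), we have $d_N\asymp N^{1/\alpha}$ and $\Phi(\theta)\sim c_0\Gamma(2-\alpha)\theta^\alpha/(\alpha-1)$. The classical stable limit theorem gives $\Xi(\lfloor Nz(\tau)\rfloor)/N^{1/\alpha}\xrightarrow D\Lambda$. Both assertions now follow from Theorem 2.2(a). ∎

### 4.4. The limiting centring; proofs of Theorem 2.4 and Corollary 2.5

*Proof of Theorem 2.4.* Condition (S1) implies (2.6), because $\Delta$ is nonincreasing. By Corollary 2.3(a), so does the convergence in the theorem. We may therefore assume (2.6). The convergence is then equivalent to $\sqrt m(\boldsymbol\nu_n-\boldsymbol\nu)\to0$.

Put $e_x=x_n(\tau)-x(\tau)$ and $e_z=z_n(\tau)-z(\tau)$. By the mean value theorem and Lemma 4.4,
$$\tau_n-\tau=\Big(\frac\mu{1-\varrho}+o(1)\Big)e_z,\qquad x_n(\tau_n)-x(\tau)=e_x+(x'(\tau)+o(1))(\tau_n-\tau).\tag{4.6}$$
So we must determine when both $\sqrt m\,e_x$ and $\sqrt m\,e_z$ tend to 0.

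By the implicit function theorem, $\pi$ and $\zeta$ are continuously differentiable in $\lambda$. With $u=\gamma_n\tau$, Theorem 2.1(b) and (2.7) therefore give
$$e_x=\mathrm P(\log n\le B_u<\infty)-\frac{F(u)}n+o(n^{-1})+o(m^{-1/2}),\tag{4.7}$$
$$e_z=-\zeta h(u)D_n+O(n^{-1})+O(\Delta(n)^2)+o(m^{-1/2}).\tag{4.8}$$
Both $F(u)$ and $\zeta h(u)$ have strictly positive limits.

Let $\Omega_n=n^{-\log s_0}(\log n)^{-3/2}$. We claim that
$$\sqrt m\,e_x\to0\iff\sqrt m\,(\Omega_n+n^{-1})\to0.\tag{4.9}$$
It suffices to consider separately the indices with $m\le(\log n)^2$ and those with $m>(\log n)^2$. Along the former, both sides of (4.9) hold, since the probability in (4.7) is $O(n^{-c})$.

Along the latter, (2.7) gives $(\lambda_n-\lambda_W)\log n\to0$. The function $\log s=\max_w[\log w+\psi(\lambda(1-w))]$ is Lipschitz in $\lambda$, so the probability in (4.7) is of order $\Omega_n$. Now $n\Omega_n\to0$ if $\log s_0\ge1$, and $n\Omega_n\to\infty$ otherwise. Hence the first two terms of (4.7) cannot cancel, and the first three together have modulus of order $\Omega_n+n^{-1}$. This proves (4.9).

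The right side of (4.9) says that (S2) holds and $m=o(n^2)$. If $m=o(n^2)$, then (4.8) and $D_n\asymp\Delta(n)$ show that $\sqrt m\,e_z\to0$ exactly when (S1) holds. Since (S1) implies $m=o(n^2)$, the equivalence is proved. The last two coordinates involve only $e_z$, which gives the final assertion. ∎

*Proof of Corollary 2.5.* By Theorem 2.1(c) and (2.7), $\sqrt m\,e_z\to\vartheta H_1$. If $\log s_0\ge1$, the preceding proof shows that $\sqrt m\,e_x\to-\vartheta F$. Insert these limits into (4.6) and apply Corollary 2.3(a). ∎

## 5. Concluding comments

Three separate effects limit the normal approximation centred at $\boldsymbol\nu$. The first is the bias in the mean outcome within a community, which (S1) controls. The second is the chance that a minor outbreak reaches size $\log n$, which (S2) controls. The third is the contribution of very long infectious periods, which (2.6) controls. Theorem 2.2 removes the first two by recentring and describes the third.

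The second effect comes from the definition of $Z_C$. If the cutoff $\log n$ is replaced by $(\log n)^2$, then the probability in (4.7) is $o(1/n)$. The same proofs then show that (S1) alone is necessary and sufficient in Theorem 2.4.

We have given a closed form only for the first correction. The higher coefficients are defined by geometrically convergent series. Our constants are not uniform as $R_0\downarrow1$ or $R_*\downarrow1$, and near-critical epidemics would require a separate analysis.

## Appendix A. Proof of Lemma 4.2

**The expansion.** Put $\epsilon=1/n$ and $U_l=u+\lambda(I_1+\dots+I_l)$. In the Sellke construction,
$$Z(u)=\min\{l\ge0:y_{l+1}>U_l\},$$
where $y_1<\dots<y_n$ are the order statistics of $n$ independent exponential variables with mean $n$, and $y_{n+1}=\infty$. If the $y_i$ are instead the points of a unit-rate Poisson process $\Pi$, the same formula defines $B_u$.

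Given the periods, consider configurations with exactly $l$ points $y_1<\dots<y_l$ in $[0,U_l]$. Their density is $(n)_l\epsilon^l\exp\{-\epsilon\sum_iy_i-\epsilon(n-l)U_l\}$ in the first model and $e^{-U_l}$ in the second. Therefore
$$p_l=\mathrm E[\mathcal L(\epsilon);B_u=l],\qquad\mathcal L(\epsilon)=\prod_{i<l}(1-i\epsilon)\,\exp\Big\{\epsilon\sum_{i\le l}(U_l-y_i)\Big\}.$$

Choose $w\in(\pi_W,1)$ and a small $\delta>0$ such that $w+\delta<1$ and $f(w+\delta)<w$ at $\lambda=\lambda_W$. On $\{B_u=l\}$ we have $\Pi([0,U_l])=l$. Hence, uniformly for $\lambda$ near $\lambda_W$,
$$\mathrm E[e^{\delta U_l};B_u=l]\le w^{-l}\,\mathrm E\big[e^{\delta U_l}w^{\Pi([0,U_l])}\big]\le\Big(\frac{f(w+\delta)}w\Big)^l\le e^{-cl}.$$

Regard $\epsilon$ as a real variable. If $l\epsilon\le\delta/2$, then Leibniz's rule gives
$$|\mathcal L^{(i)}(\epsilon)|\le(l^2+lU_l)^ie^{\delta U_l/2}\le C(1+l)^{2i}e^{\delta U_l}.$$
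Taylor's theorem now proves the asserted bounds, with $p_{l,i}=\mathrm E[\mathcal L^{(i)}(0);B_u=l]/i!$. These coefficients are continuous in $(\lambda,u)$ by dominated convergence.

**The three sums.** Let $\Psi_i(\rho)=\sum_lp_{l,i}\rho^l$. These series have radius of convergence greater than 1. We have
$$\Psi_0(\rho)=e^{-u(1-w(\rho))},$$
where $w(\rho)=\rho f(w(\rho))$ is the generating function of the total size of $\mathcal B(\lambda I)$. Implicit differentiation gives $w(1)=\pi$, $w'(1)=\kappa_1$ and $w''(1)=\kappa_2$. This yields the first two sums, and also
$$\Psi_0''(1)=(\kappa_1^2u^2+\kappa_2u)(1-h(u)).$$

To find $\Psi_1(1)$, hold $\lambda$ fixed and choose a rational $w\in(0,\pi)$. Put $\rho=w/f(w)<1$. When $wn$ is an integer, (2.1) with $j=wn$ reads
$$\sum_{l\le wn}p_l\,\rho^l\prod_{i<l}\frac{1-i\epsilon/w}{1-i\epsilon}=e^{-u(1-w)}.$$
The product lies in $[0,1]$, so the terms with $l>K$ contribute at most $\rho^K$. For $l\le K$, the product equals
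$$1-\epsilon\,\frac{1-w}w\binom l2+O(l^4\epsilon^2).$$
Comparing the terms of order $\epsilon$ gives
$$\Psi_1(\rho)=\frac{1-w}{2w}\,\rho^2\,\Psi_0''(\rho).$$
Letting $w\uparrow\pi$, so that $\rho\to1$, shows that $\Psi_1(1)=F(u)$.

**The tail.** Let $\chi_0\sim\mathrm{Po}(u)$ and $\chi_1,\chi_2,\ldots\sim\mathrm{Po}(\lambda I)$ be independent. By Dwass (1969), a process with $j$ ancestors has total size $l$ with probability $(j/l)\,\mathrm P(\chi_1+\dots+\chi_l=l-j)$. Averaging over $j$ gives
$$p_{l,0}=\frac ul\,\mathrm P(\chi_0+\dots+\chi_l=l-1).$$

Let $w_0\in(\pi,1)$ maximise $w/f(w)$. Then $w_0f'(w_0)=f(w_0)$. Since $wf'(w)/f(w)$ is strictly increasing, $w_0$ is unique and continuous in $\lambda$. Tilting each variable by $w_0^{\chi_i}$ gives
$$p_{l,0}=\frac ul\,w_0\,e^{-u(1-w_0)}\,s^{-l}\;\tilde{\mathrm P}(\chi_0+\dots+\chi_l=l-1).$$

Under $\tilde{\mathrm P}$, we have $\chi_0\sim\mathrm{Po}(uw_0)$, and the other $\chi_i$ have mean 1. For $\lambda$ near $\lambda_W$, their third moments are bounded and their masses at 0 and 1 are bounded below. The lattice local limit theorem holds uniformly over such a family. It shows that $\tilde{\mathrm P}(\chi_1+\dots+\chi_l=k)$ is $O(l^{-1/2})$ uniformly in $k$, and is of order $l^{-1/2}$ for $k=l-1$. Hence $p_{l,0}\asymp s^{-l}l^{-3/2}$. ∎

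## Appendix B. Proof of Lemma 4.3

Put $\epsilon=1/n$, $\Delta=\Delta(n)$ and $a=k+l$, where $k,l\le K$. In the exploration of Section 4.1, let $\chi_j$ be the number of vertices added at step $j$. Then $S=k$ exactly when $(\chi_1,\dots,\chi_k)$ is the breadth-first offspring sequence of a tree with $k$ vertices. In $\mathcal G_N$, such a sequence has the multinomial probability
$$\frac{(N-1)_{k-1}}{\prod_j\chi_j!}\;q_k^{N-k}\prod_{j=1}^k(q_{j-1}-q_j)^{\chi_j}.$$
In $\mathcal B(R)$, it has probability $e^{-Rk}R^{k-1}/\prod_j\chi_j!$. Taking $N=n-l$, we obtain $b_{n-l,k}=\mathrm E[\mathcal L;B'=k]$, where now
$$\mathcal L=e^{\Theta}\prod_{i=1}^{k-1}(1-(l+i)\epsilon)\prod_{j=1}^k(1-\omega_j)^{\chi_j},\tag{B.1}$$
$$1-\omega_j=\frac{q_{j-1}-q_j}{R\epsilon}=-\frac1\mu\int_{j-1}^j\phi'(\lambda\epsilon y)\,dy\in[0,1],$$
$$\Theta=Rk-(n-a)\psi(k\beta)=Rk-(1-a\epsilon)\lambda\int_0^k\psi'(\lambda\epsilon y)\,dy.$$

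The function $\psi'$ is nonincreasing with $\psi'(0+)=\mu$, and $a\epsilon\le2n^{-1/2}$. Hence $0\le\Theta\le o(1)k$, uniformly in $k$ and $l$. Since $\mathrm P(B'=k)\le(Re^{1-R})^k$, it follows that, for large $n$,
$$e^\Theta\,\mathrm P(B'=k)\le e^{-ck}.\tag{B.2}$$

**Part (a).** By telescoping and (1.1),
$$\sum_{j\le k}\omega_j=\frac{n\Phi(k\beta)}R=O(k^2\Delta).$$
For small $\theta$ we have $\theta^2=O(\Phi(\theta))$, and hence
$$\psi(\theta)=\mu\theta-\Phi(\theta)+\tfrac12\mu^2\theta^2+O(\theta\Phi(\theta)).$$
This gives $\Theta=O(a^2\Delta)$ and, more precisely,
$$\Theta=n\Phi(k\beta)+\epsilon\big(Rka-\tfrac12R^2k^2\big)+O(a^3\Delta^2).$$

For $t_i\in[0,1]$, we have $|\prod(1-t_i)-1+\sum t_i|\le(\sum t_i)^2$. Also, $|e^\Theta-1-\Theta|\le\Theta^2e^\Theta$. Applying these inequalities to (B.1) gives
$$\mathcal L-1=n\Phi(k\beta)-\sum_{j\le k}\chi_j\omega_j+\epsilon\Big[l(Rk-k+1)-\frac{(R-1)^2k^2}2+\frac k2\Big]+O(a^6\Delta^2e^\Theta).\tag{B.3}$$

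We take expectations on $\{B'=k\}$ and sum over $k\le K$. By (B.2), the remainder contributes $O((1+l)^6\Delta^2)$. The sums of the other terms can be extended to all finite $k$ with error $O(e^{-cK})$.

The event $\{B'<\infty\}$ has probability $1-\zeta$. Given this event, $\mathcal B(R)$ is distributed as $\mathcal B(r)$, whose total size has mean $(1-r)^{-1}$ and second moment $(1-r)^{-3}$. The event $\{B'\ge j\}$ depends only on $\chi_1,\dots,\chi_{j-1}$, so
$$\mathrm E\Big[\sum_{j\le B'}\chi_j\omega_j;B'<\infty\Big]=r\,\mathrm E\Big[\sum_{j\le B'}\omega_j;B'<\infty\Big]=\frac rRD_n=(1-\zeta)D_n.$$
Consequently,
$$1-\eta_l=1-\zeta+\zeta D_n+\epsilon(1-\zeta)\Big[\frac{l(R-r)}{1-r}-\frac{(R-1)^2-(1-r)^2}{2(1-r)^3}\Big]+O\big((1+l)^6\Delta^2\big).$$
The first assertion follows from the identities
$$(R-1)^2-(1-r)^2=(R-r)(R+r-2),\qquad(1-\zeta)(R-r)=\zeta r.$$

Equations (B.2) and (B.3) also give $b_{n,k}=\mathrm P(B'=k)+O(\Delta e^{-ck})$. Therefore
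$$\sum_{k\le K}b_{n,k}(1-e^{-uk/n})=u\epsilon\,\mathrm E[B';B'<\infty]+O(\epsilon\Delta),$$
which is the second assertion.

**Part (b).** If $\mathrm E[I^{j+1}]<\infty$, then $\phi'$ and $\psi'$ are $j$ times continuously differentiable on $[0,\infty)$. The integral formulae above define $\mathcal L$ as a $C^j$ function of a real variable $\epsilon\in[0,1/n]$, and (B.2) holds throughout this interval.

Apart from $e^\Theta$, the product (B.1) has $2k-2$ factors, counted with multiplicity, each lying in $[0,1]$. The derivatives up to order $j$ of these factors and of $\Theta$ are bounded by $Ca^C$. Hence
$$|\mathcal L^{(i)}(\epsilon)|\le Ca^Ce^{\Theta}\qquad(i\le j).$$

Put $b_{l,k,i}=\mathrm E[\mathcal L^{(i)}(0);B'=k]/i!$. Taylor's theorem gives the expansion, with
$$|\delta_n(l,k)|\le\mathrm E\Big[\sup_{0\le\epsilon\le1/n}|\mathcal L^{(j)}(\epsilon)-\mathcal L^{(j)}(0)|;\,B'=k\Big].$$
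The asserted bounds follow from (B.2). For fixed $k$ and $l$, only finitely many offspring sequences occur, and $\mathcal L^{(j)}$ is jointly continuous in $(\lambda,\epsilon)$. Hence $\delta_n(l,k)\to0$. ∎
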